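\documentclass[aps,preprint,prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\arcsinh}{arcsinh}

\begin{document}

\title{Exact phase structure of the doubly holographic $\mathbf{dS_2}$ model at finite cut-off}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A doubly holographic model of $\mathrm{dS_2}$ gravity glued to flat baths was recently found to contain a third extremal surface, which appeared to dominate at low temperature with a negative length. We study this model without expanding in the cut-off. We classify its extremal surfaces, with any number of components. The additional geodesic has positive length, occurs at most once and never dominates. If the dilaton grows towards the horizon, there is no extremal island. We then evaluate the covariant maximin entropy by matching upper and lower bounds. The result is a Page curve whose island either fills the dS region or, after a first order transition, ends at an extremal point. This formula holds for all times and all values of the constant dilaton if and only if the dilaton slope obeys an explicit bound. Beyond the bound, the maximin entropy can lie strictly below the entropy of every extremal surface. We obtain the corresponding sharp bound for the $\mathrm{AdS_2}$ eternal black hole.
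\end{abstract}

\maketitle

\section{Introduction}

The Page curve \cite{Page} of Hawking radiation can be computed semiclassically by the island formula \cite{Penington,AEMM,AMMZ}. For holographic matter in two dimensions the computation becomes geometric. Gravity lives on a brane in $\mathrm{AdS_3}$, and
\begin{equation}\label{minext}
S_R=\min\,\mathrm{ext}\left[\frac{A(\partial I)}{4G_N^{(2)}}+\frac{|\Gamma|}{4G_N^{(3)}}\right],
\end{equation}
where the bulk curve $\Gamma$ ends on the boundaries of the radiation region and of the island $I$ \cite{AMMZ}.

Chang, He, Liu and Zhao \cite{Chang} extended this construction to $\mathrm{dS_2}$ Jackiw-Teitelboim (JT) gravity glued to two flat baths. In their model, Jiang, Peng and Piao \cite{JPP} proposed a third saddle $S_2$, besides the Hartman-Maldacena (HM) surface $S_1$ \cite{HM} and the island surface $S_3$. They found a low temperature phase in which it dominates. In that phase one of its geodesics has negative length, so they added a rule that coincident geodesics count only once.

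It is also uncertain whether extremization is the right prescription in dS spacetime, where extremal surfaces tend to be maxima in the spatial direction \cite{Shaghoulian}. For a dS brane coupled to a dS bath, Hao, Kawamoto, Ruan and Takayanagi \cite{Hao} argued from holographic correlators that the island should end, non-extremally, at the edge of the gravitating region. A covariant prescription that allows such endpoints is maximin \cite{Wall,AEPU}, which was adapted to a finite cut-off in \cite{GMW}. Its agreement with other covariant prescriptions is not automatic \cite{GMW,HH}. Consistency conditions on branes in $\mathrm{AdS_3}$ have been derived from entanglement velocity \cite{LNS} and from entanglement wedge nesting, which requires certain extremal surfaces to be spacelike separated \cite{Saraswat}.

In this paper we keep the cut-off $\epsilon$ arbitrary and obtain three results.
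\begin{enumerate}
\item We classify all extremal surfaces. The negative length, and the phase built on it, come from using a long-distance expansion at short distance. No counting rule is needed.
\item We prove that the maximin entropy equals $\min(S_1,S_3)$, with $S_3$ a minimum over static islands that includes the edge. This holds whenever an explicit number $\kappa$, proportional to the dilaton slope, is at most one. The range includes all parameters of the dS model of \cite{JPP}. An edge island like that of \cite{Hao} is thus derived from maximin, and we find where it gives way to an extremal island.
\item We show that the condition $\kappa\le1$ is sharp, for both $\mathrm{dS_2}$ and $\mathrm{AdS_2}$. For $\kappa>1$ and large constant dilaton, maximin disagrees with (\ref{minext}) near the Page time.
\end{enumerate}

Section \ref{sec:embed} gives the exact embedding, and Section \ref{sec:ext} classifies the extremal surfaces. In Section \ref{sec:mm} we compute the maximin entropy, and in Section \ref{sec:phase} we describe its phases and the mutual information. Section \ref{sec:beyond} treats $\kappa>1$, Section \ref{sec:ads} treats $\mathrm{AdS_2}$, and Section \ref{sec:disc} concludes.

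\section{Embedding the dS$_2$ brane at finite cut-off}\label{sec:embed}

We set $\ell=1/\epsilon$, $C=\sqrt{1+\ell^2}$ and $\tau=Ht$. On each side of the model of \cite{Chang,JPP}, half of a static patch is glued to a bath. The metrics to be induced from the bulk are
\begin{equation}\label{walls}
ds^2_{\rm dS}=\ell^2H^2\,\frac{-dt^2+dp^2}{\cosh^2(Hp)},\qquad
ds^2_{\rm bath}=\ell^2H^2(-dt^2+dq^2),\qquad p,q\ge0 .
\end{equation}
We call the junction $p=q=0$ the edge.

The bulk metric is $ds^2=(-dT^2+dx^2+dz^2)/z^2$. Define
\begin{equation}
w=\frac{z^2+x^2-T^2}{z},\qquad N^2=\frac{x^2-T^2}{z^2}=\frac wz-1 .
\end{equation}
The functions $1/z$, $w$, $x/z$, $T/z$ are linear coordinates on the embedding space $\mathbb R^{2,2}$, whose metric is $-d(1/z)\,dw+d(x/z)^2-d(T/z)^2$. Any linear combination $g$ of them obeys $g''=g$ along a unit speed spacelike geodesic, and is affine along a null geodesic. The geodesic distance $d$ is given by
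\begin{equation}\label{dist}
\cosh d=1+\frac{\Delta x^2+\Delta z^2-\Delta T^2}{2zz'}
=\frac12\Big(\frac{w}{z'}+\frac{w'}{z}\Big)-\frac{xx'-TT'}{zz'} .
\end{equation}

For the brane we take one of the standard constant tension quadrics (see \cite{Chang,Hao}),
\begin{equation}\label{brane}
w=C-\ell u,\qquad \frac1z=C+\ell u,\qquad u\ge0 .
\end{equation}
Here $n=(T/\ell z,\,x/\ell z,\,u)$ is a unit vector in signature $(-,+,+)$, and the induced metric is $\ell^2dn\cdot dn$. In the static patches $u=\tanh(Hp)$, and behind the horizon $u>1$. For the baths we take
\begin{equation}\label{bath}
w=Ce^{\sigma},\quad \frac1z=Ce^{-\sigma},\quad \frac xz=\pm\ell\cosh\tau,\quad \frac Tz=\ell\sinh\tau,\qquad \sigma=\frac{\ell Hq}{C}.
\end{equation}
Both metrics in (\ref{walls}) are then reproduced exactly. The walls meet with a common tangent plane, because $dN^2=C\,d(1/z+w)$ at the edge. They bound the bulk region
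\begin{equation}
\mathcal B=\{1/z+w\le2C\}\cup\{N^2\le\ell^2,\ wz\ge1\}.
\end{equation}

An endpoint on the brane contributes the dilaton $\phi=\phi_0+H\phi_r u$ to the entropy. Since $1/4G_N^{(3)}=c/6$, we write
\begin{equation}
\varphi\equiv\frac{6\phi}{c}=\varphi_0+au=\varphi_{\rm in}+\gamma w,\qquad
a=\frac{6H\phi_r}{c},\quad \gamma=-\frac a\ell,\quad \varphi_{\rm in}=\varphi_0+\frac{aC}{\ell}.
\end{equation}
The entropies of \cite{JPP} have $a>0$, as for a cosmological horizon. We also allow $a<0$, as for a black hole horizon. Our one assumption on the parameters is that the dilaton is nonnegative for $0\le w\le C$:
\begin{equation}\label{pos}
\varphi_0\ge0,\qquad \varphi_{\rm in}\ge0 .
\end{equation}
This range of $w$ covers the static patches and the layer $1\le u\le\sqrt{1+\epsilon^2}$ behind the horizon.

The radiation region lies beyond two points $Q_L$ and $Q_R$, at position $q>0$ and time $\tau\ge0$ in the two baths. By a \emph{slice} $\Sigma$ we mean the part inside $\mathcal B$ of a graph $T=f(x,z)$ with the following properties:
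\begin{itemize}
\item It is achronal, that is, $f$ is 1-Lipschitz on the half plane $z\ge0$.
\item It contains both bath lines at time $\tau$, and $f=|x|\tanh\tau$ outside a bounded set.
\item It passes between past and future infinity of the brane: $|f(x,0)|<\sqrt{1+x^2}$.
\end{itemize}
A candidate surface $\Gamma\subset\Sigma$ is a finite set of curves that ends once at $Q_L$, once at $Q_R$, and otherwise on the brane. The homology condition is automatic because $\Sigma$ is simply connected. The maximin entropy is
\begin{equation}\label{mm}
S=\sup_\Sigma\ \inf_{\Gamma\subset\Sigma}\ \frac c6\Big[|\Gamma|+\sum_{\text{brane endpoints}}\varphi\Big].
\end{equation}
As in \cite{GMW}, the slice is held fixed on the non-gravitating boundary. It is free on the brane, which gravitates.

\section{Extremal surfaces and the $S_2$ saddle}\label{sec:ext}

An extremal surface is a candidate made of disjoint spacelike geodesics, for which the bracket in (\ref{mm}) is stationary under all motions of the brane endpoints. These endpoints have $u>0$ and may lie behind the horizon. We assume no symmetry. There are three kinds of component.

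The first is the HM geodesic from $Q_L$ to $Q_R$. By (\ref{dist}),
\begin{equation}\label{S1}
S_1=\frac c3\lambda_Q,\qquad \sinh\lambda_Q=\ell\cosh\tau .
\end{equation}

The second joins two brane points $n$ and $n'$, and has $\cosh d=C^2-\ell^2\,n\cdot n'$. Let $e=(0,0,1)$. Stationarity at the two ends reads
\begin{equation}
ae-\frac{\ell^2}{\sinh d}\,n'\ \propto\ n,\qquad ae-\frac{\ell^2}{\sinh d}\,n\ \propto\ n' .
\end{equation}
The vectors $n,n'$ are linearly independent, since they are distinct and both have $u>0$. Hence
\begin{equation}\label{chord}
ae=\frac{\ell^2}{\sinh d}\,(n+n').
\end{equation}
This requires $a>0$, equal values of $u$, and opposite values of the other two components. Then $\sinh(d/2)=\ell\sqrt{1-u^2}$, so the endpoints lie in opposite static patches. The remaining equation $a\sinh d=2\ell^2u$ has the unique solution
\begin{equation}\label{chordlength}
\sinh^2\frac d2=\ell^2(1-u^2)=\frac{\sqrt{(a^2+\ell^2)^2+4a^2\ell^4}-a^2-\ell^2}{2a^2}>0 .
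\end{equation}
The geodesic is therefore unique up to a boost. Two different boosts of it have timelike separated endpoints, so \emph{a slice contains at most one such geodesic}. Adding it to the HM geodesic gives the exact $S_2$ saddle, with
\begin{equation}\label{S2}
S_2-S_1=\frac c3\max_{0\le u\le1}\Big[\arcsinh\big(\ell\sqrt{1-u^2}\big)+\varphi_0+au\Big]>2(\phi_0+H\phi_r).
\end{equation}
The stationary point is the maximum because the bracket is strictly concave. The inequality follows by comparing with $u=1$. Thus $S_2$ always exceeds $S_1$ by more than twice the horizon entropy.

We can also locate the origin of the negative length. For mirror image points at time $t$ and position $p$, (\ref{dist}) gives
\begin{equation}
L_{34}=2\arcsinh\frac{\cosh(Ht)}{\epsilon\cosh(Hp)} .
\end{equation}
The expression in \cite{JPP} replaces $\arcsinh y$ by $\log2y$, which fails in the limit $p\to\infty$ taken there. Similarly, the exact BTZ radius of these points is $H\sqrt{1+N^2}$, of which $HN$ is the large $N$ form. The static patch never enters the bulk horizon.

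The third kind of component joins $Q_R$ (or $Q_L$) to the brane. With $e_\tau=(\sinh\tau,\cosh\tau,0)$,
\begin{equation}\label{QP}
\cosh d=C^2\cosh\sigma+C\ell u\sinh\sigma-\ell^2\,n\cdot e_\tau .
\end{equation}
Stationarity makes $n$ a combination of $e$ and $e_\tau$, with a nonzero coefficient of $e_\tau$. So $n=ue\pm\sqrt{1-u^2}\,e_\tau$ with $u<1$, and
\begin{equation}\label{Lpm}
L_\pm'(u)=-a,\qquad \cosh L_\pm(u)=C^2\cosh\sigma+C\ell u\sinh\sigma\mp\ell^2\sqrt{1-u^2}.
\end{equation}
The upper sign places the endpoint in the near static patch and the lower sign in the far one.

Far endpoints cannot occur in an extremal surface. If the geodesics from $Q_L$ and $Q_R$ both have far endpoints, their four ends alternate along $\partial\Sigma$, so the geodesics cross. Suppose one has a far endpoint $u_-$ and the other a near endpoint $u_+$. These lie in the same patch. By (\ref{Lpm}), $L_-$ is concave and $L_-'<L_+'$. Then $L_-'(u_-)=L_+'(u_+)>L_-'(u_+)$ gives $u_-<u_+$. Since $u$ increases away from the edge along an achronal curve in a static patch, the ends again alternate.

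We now write $L=L_+$ and note that $L'>0$. The only possible extremal surfaces are:
\begin{itemize}
\item for $a>0$, the HM surface and the $S_2$ saddle;
\item for $a=0$, the HM surface;
\item for $a<0$, the HM surface and pairs of near geodesics with $L'(u)=-a$.
\end{itemize}
In particular, for $a\ge0$ the rule (\ref{minext}) gives $S_1$ at all times and produces no Page curve.

\section{The maximin entropy}\label{sec:mm}

Define the static island entropy by a minimum that includes the edge,
\begin{equation}\label{S3}
S_3=\frac c3F_*,\qquad F_*=\min_{0\le u\le1}F,\qquad F=L+\varphi ,
\end{equation}
and let
\begin{equation}\label{kappa}
\kappa=-\frac a{a_*},\qquad a_*=\ell\Big(C+\ell\sqrt{1-e^{-2\sigma}/C^2}\Big).
\end{equation}
For small $\epsilon$, $a_*\simeq2/\epsilon^2$. In this section we prove
\begin{equation}\label{main}
\boxed{\,S=\min(S_1,S_3)\quad\text{for all }t\ge0,\ \text{if }\kappa\le1.\,}
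\end{equation}

\subsection{An upper bound on every slice}

Let $d_\Sigma$ denote the infimum of the lengths of paths inside $\Sigma$. We first show that
\begin{equation}\label{lemma}
d_\Sigma(X,Y)\le d(X,Y)\qquad\text{for all }X,Y\in\partial\Sigma .
\end{equation}
Without walls this is the familiar reverse triangle inequality in a timelike plane. Here we must also keep the path inside $\mathcal B$.

\emph{Step 1: the geodesic from $X$ to $Y$ starts inwards.} Let $\xi=(x\cosh\tau-T\sinh\tau)/z$. Then $\xi\le\ell$ on $\partial\Sigma$. On the bath lines this follows from (\ref{bath}). On the brane it follows from achronality with the right edge point, which by (\ref{QP}) reads $C^2-\ell\xi\ge1$. Using this and its mirror image, a brane point of $\partial\Sigma$ and a bath point at $\sigma'>0$ satisfy
\begin{equation}\label{bb}
\cosh d\ge C^2\cosh\sigma'-\ell^2>\cosh\sigma' .
\end{equation}

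Suppose $d=d(X,Y)>0$. Along the geodesic from $X$ to $Y$, a linear function $g$ has initial derivative $[g(Y)-g(X)\cosh d]/\sinh d$. If $X$ is on the right bath, take $g=\xi$, for which $dN^2=2\ell\,d\xi$ at $X$. The derivative is negative. The left bath is the mirror image. If $X$ is on the brane, take $g=1/z+w$. Then $g(X)=2C$, while $g(Y)$ is $2C$ or $2C\cosh\sigma'$, and by (\ref{bb}) the derivative is again negative. In each case the geodesic points strictly into $\mathcal B$.

\emph{Step 2: local descent.} Fix $Y\in\partial\Sigma$ and put $D=d(\cdot,Y)$. Take $X'\in\Sigma$ with $D(X')>0$. Choose a timelike vector $V$ at $X'$, tangent to the wall if $X'\in\partial\Sigma$. The totally geodesic timelike plane containing $V$ and the geodesic $X'Y$ has metric $dD^2-\sinh^2\!D\,d\psi^2$ in polar coordinates about $Y$.

Near $X'$ the graph of $f$ cuts this plane in an achronal curve. Along the curve $D$ is strictly monotone, and the length is at most the change of $D$. The branch with decreasing $D$ lies in the closed spacelike quadrant containing the direction to $Y$. Each vector in that quadrant is a positive multiple of this direction plus a multiple of $V$. By Step 1, an initial piece of the branch lies in $\mathcal B$.

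\emph{Step 3: reaching $Y$.} The function $D$ is proper on $\Sigma$, and $d_\Sigma$ is continuous. So the set of $X'\in\Sigma$ with $d_\Sigma(X,X')+D(X')\le D(X)$ is compact. Choose $X'$ minimizing $D$ on this set. By Step 2, $D(X')=0$.

Thus $X'=Y$, or the two are joined by a null segment, which lies in the graph by achronality. If this segment meets $\partial\Sigma$ before $Y$, then (\ref{bb}) forces the first meeting point and $Y$ both to be on the brane. The rest of the segment then lies in the brane, because $1/z$ and $w$ are affine along it. Hence the segment stays in $\Sigma$. It has zero length, which proves (\ref{lemma}).

Applying (\ref{lemma}) to $Q_L$ and $Q_R$ gives $S\le S_1$. Next let $u_*$ minimize $F$. We have $u_*<1$, because $L'\to\infty$ as $u\to1$. Every slice crosses the timelike curve $u=u_*$ in the right patch, at some time $\tau'$. There $n\cdot e_\tau=\sqrt{1-u_*^2}\cosh(\tau'-\tau)$, so the distance to $Q_R$ is at most $L(u_*)$. The same holds on the left. Therefore, for every $\kappa$,
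\begin{equation}\label{upper}
S\le\min(S_1,S_3).
\end{equation}

\subsection{A slice that attains the bound}

To cover $\mathrm{AdS_2}$ later, we write the brane as
\begin{equation}\label{km}
\frac1z+kw=2m,\qquad w\le w_E ,
\end{equation}
where at present $k=1$ and $m=w_E=C$. We regard $L$ and $F$ as functions of $w$. The horizon is at $1/w_h=m+\sqrt{m^2-k}$. A subscript $Q$ denotes the value at $Q_R$. Every brane point has $wz<w_Qz_Q$.

We need a comparison function. The static plane $T=x\tanh\tau$ is a hyperbolic half plane with coordinates $\zeta=x/\cosh\tau$ and $z$, and on it $w=(\zeta^2+z^2)/z$. The function $\log w$ has unit gradient. Its gradient lines are the semicircles through the origin, on which $N/w$ is constant. Hence
\begin{equation}\label{buse}
d(Q_R,\cdot)\ge\log(w_Q/w)
\end{equation}
on this plane, with equality on the semicircle from $Q_R$ to the origin.

On the brane, $N^2/w^2=2m/w-k-1/w^2$. This is a concave quadratic in $1/w$, and it exceeds $\ell^2/w_Q^2$ at the edge. So for $0<w\le w_E$,
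\begin{equation}\label{wc}
\frac{N^2}{w^2}<\frac{\ell^2}{w_Q^2}\iff w<w_c,\qquad \frac1{w_c}=m+\sqrt{m^2-k-\ell^2/w_Q^2}.
\end{equation}
The semicircle from $Q_R$ to the origin meets the brane at $w_c$, which lies between $w_h$ and $w_E$. Thus
\begin{equation}\label{G}
F(w)\ge G(w)\equiv\log\frac{w_Q}{w}+\varphi_{\rm in}+\gamma w,\qquad F(w_c)=G(w_c).
\end{equation}
The number defined in (\ref{kappa}) is $\kappa=\gamma w_c$.

Now put $\rho=\sqrt{x^2+z^2}$. The HM geodesic is the arc $T=T_Q$, $\rho=\rho_Q$. We join its two past light sheets to the static planes:
\begin{equation}\label{tent}
f=\max\big\{|x|\tanh\tau,\ T_Q-|\rho-\rho_Q|\big\}.
\end{equation}
This function is 1-Lipschitz. Since $T_Q<\rho_Q$, its graph contains the rays from the origin through $Q_L$ and $Q_R$, and hence the bath lines. Also $0\le f(x,0)\le|x|$. So (\ref{tent}) defines a slice.

Let $h=d(Q_R,\cdot)$ for $x\ge0$, and extend $h$ evenly in $x$. On the static part, $h$ is a hyperbolic distance function. On either light sheet, set $x=z\sinh\lambda$. By (\ref{dist}), two points of the same sheet have $d=|\lambda-\lambda'|$. The induced metric there is $d\lambda^2$, and $h=|\lambda_Q-|\lambda||$. Since $h$ is continuous, the length of any path in the slice is at least the change of $h$ along it.

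The slice contains the HM midpoint, so $|T-T_Q|\le|z-\rho_Q|$ at $x=0$. There
\begin{equation}
\cosh h=\frac{\rho_Q^2+z^2-(T-T_Q)^2}{2zz_Q}\ge\frac{\rho_Q}{z_Q}=\cosh\lambda_Q .
\end{equation}
Every path from $Q_L$ to $Q_R$ therefore has length at least $2\lambda_Q$.

A path from $Q_L$ or $Q_R$ to a brane point $P$ costs at least $h(P)+\varphi(P)$. By symmetry take $x\ge0$ at $P$. If $P$ is on the static plane, this cost is $F\ge F_*$. Otherwise $P$ lies on a light sheet, with $T>x\tanh\tau$. It cannot lie on the outer sheet, where $wz=\rho^2-T^2\ge w_Qz_Q$. It is thus on the inner sheet $T=\rho-b$, with $b=\rho_Q-T_Q>0$, on which
\begin{equation}\label{cone}
wz=2bT+b^2,\qquad w=2b\cosh\lambda-\frac{b^2}{z}.
\end{equation}
We draw two conclusions.

First, $0<w<w_c$ at $P$. Positivity is clear from (\ref{cone}). If $N^2\le0$, (\ref{wc}) applies at once. Otherwise $P$ has a static time $\tau'>\tau$, and (\ref{cone}) becomes
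\begin{equation}
1=2b\,\frac Nw\sinh\tau'+\frac{b^2}{wz}.
\end{equation}
The point $Q_R$ obeys the same equation with a smaller time and a larger $wz$. Hence $N/w<\ell/w_Q$ at $P$, and (\ref{wc}) applies again.

Second, $h(P)+\varphi(P)\ge G(w)$. To see this, follow the null generator through $P$ down to the static plane. Along it $\lambda$ and $h$ are constant, and $w$ decreases by (\ref{cone}). Inequality (\ref{buse}) at the foot of the generator then gives $h(P)\ge\log(w_Q/w)$.

If $\kappa\le1$, then $G'=\gamma-1/w\le0$ on $(0,w_c]$. Consequently
\begin{equation}
h(P)+\varphi(P)\ge G(w_c)=F(w_c)\ge F_* .
\end{equation}

Any candidate contains either a path from $Q_L$ to $Q_R$ or two paths from these points to the brane. Its other components have nonnegative cost by (\ref{pos}), since all brane points of this slice have $w>0$. Therefore $S\ge\min(S_1,S_3)$, and (\ref{main}) is proved.

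\section{Phase transitions and mutual information}\label{sec:phase}

For $a\ge0$ we have $\kappa\le0$, and $F$ increases with $u$. The minimum is at the edge, and for every cut-off and temperature
\begin{equation}\label{page}
S=\min\left\{\frac c3\arcsinh\frac{\cosh Ht}{\epsilon},\ \
2\phi_0+\frac{2c}{3}\arcsinh\Big(\frac{\sqrt{1+\epsilon^2}}{\epsilon}\sinh\frac{Hq}{2\sqrt{1+\epsilon^2}}\Big)\right\}.
\end{equation}
There are two phases, and the island fills the dS region. For $\phi_0=0$ and $\epsilon\to0$, the second entry reduces to the value $\frac{2c}3\log(\frac2\epsilon\sinh\frac{Hq}2)$ used in \cite{JPP}. That value belongs to a non-extremal surface, and maximin justifies it.

For $a<0$ a third phase appears. Let
\begin{equation}
a_1=\inf_{0<u\le1}\frac{L(u)-L(0)}{u}.
\end{equation}
Writing $Z=\cosh L(0)$, we find from (\ref{Lpm})
\begin{equation}
L'(0)^2=\ell^2\,\frac{1+\cosh\sigma}{1+Z}<\ell^2,\qquad
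L''(0)\sinh L(0)=\ell^2\,\frac{1-Z\cosh\sigma}{1+Z}<0 .
\end{equation}
The quotient defining $a_1$ therefore decreases near $u=0$. It increases near $u=1$, where $L'$ diverges. So the infimum is attained at some $0<u_1<1$, and $0<a_1<\ell<a_*$.

For $a>-a_1$ the edge is the only minimizer of $F$. For $a<-a_1$ every minimizer is interior, so the island is extremal. At $a=-a_1$ both $0$ and $u_1$ are minimizers, and $\partial S_3/\partial a$ jumps. The transition between the two islands is thus of first order.

For all $a\ge-a_*$, the HM phase ends at the time $\tau_P$ given by
\begin{equation}\label{tP}
\ell\cosh\tau_P=\sinh F_* .
\end{equation}
If $\sinh F_*\le\ell$, the island dominates from the start. Otherwise the HM, edge island and extremal island phases meet at a triple point $a=-a_1$, $\tau=\tau_P$.

The relation of the Page transition to mutual information was studied in \cite{Saha,RoyChowdhury}, and \cite{JPP} offered a mismatch at low temperature as evidence for $S_2$. Following \cite{Saha}, consider the two systems $B_L$ and $B_R$ complementary to the radiation. The entropy of $B_R$ is (\ref{mm}) with the single anchor $Q_R$. It equals $\frac c6F_*$: the upper bound was shown above, and the slice $T=|x|\tanh\tau$ gives the lower bound. For $\kappa\le1$ it follows that
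\begin{equation}
I(B_L;B_R)=S_3-S=\max(S_3-S_1,0).
\end{equation}
This mutual information reaches zero exactly at the Page time, at low as well as high temperature.

\section{Beyond the threshold}\label{sec:beyond}

Now let $\kappa>1$. The slice (\ref{tent}) still gives a lower bound, with $G$ replaced by its minimum at $w=1/\gamma$:
\begin{equation}\label{lower}
S\ge\min\Big\{S_1,\ \frac c3G(1/\gamma)\Big\}\ge\min\Big\{S_1,\ S_3-\frac c3(\kappa-1-\log\kappa)\Big\}.
\end{equation}
The second step uses $G(w_c)-G(1/\gamma)=\kappa-1-\log\kappa$. We will show that (\ref{main}) itself fails.

First we locate the island. For $w\ge w_c>1/\gamma$, (\ref{G}) gives $F(w)\ge G(w)\ge F(w_c)$. Moreover $F'(w_c)=G'(w_c)>0$. So a minimizer $P_*$ has $w_h<w_*<w_c$, and it is extremal. We denote values at $P_*$ by a star.

By (\ref{wc}), $P_*$ lies outside the semicircle from $Q_R$ to the origin. It also has $\zeta_*<\zeta_Q$, because $\zeta^2=wzN^2/(1+N^2)$. The geodesic from $Q_R$ through $P_*$, when continued, therefore ends at $\zeta<0$. In terms of its arc length $l$ this means $\zeta/z=Ae^{l}+Be^{-l}$ with $A<0$. Hence $N_*e^{L_*}<A+B=\ell$, that is,
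\begin{equation}\label{Delta}
\Delta\equiv\log(\ell/N_*)-L_*>0 .
\end{equation}

Next consider the ingoing null line $P(s)$ on the brane through $P_*$:
\begin{equation}
w=w_*-\frac s\gamma,\qquad
\frac{x+T}{z}=N_*e^{\tau}\,\frac{1/w_h-kw}{1/w_h-kw_*},\qquad
\frac{x-T}{z}=N_*e^{-\tau}\,\frac{w-w_h}{w_*-w_h}.
\end{equation}
It starts on the edge before time $\tau$ and runs to future infinity, so every slice crosses it. Along it $\varphi=\varphi_*-s$, and both $\chi(s)\equiv x/z$ and $\cosh d(Q_R,P(s))$ are affine in $s$. Extremality at $s=0$ fixes
\begin{equation}
\cosh d(Q_R,P(s))=\cosh L_*+s\sinh L_* .
\end{equation}
A point on a slice has $\cosh d\ge1$, so $s\ge-\tanh(L_*/2)>-1$. Using $1/(1+s)\ge1-s$ we obtain $d\le L_*+\log(1+s)$.

Let a slice cross this line at $P(s_R)$ and its mirror image at $\bar P(s_L)$, and put $s=(s_L+s_R)/2$. The points $P(s_R)$ and $P(s_L)$ are null separated or equal, so (\ref{dist}) gives
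\begin{equation}
\sinh^2\frac{d(P(s_R),\bar P(s_L))}{2}=\chi(s_R)\chi(s_L)\le\chi(s)^2 .
\end{equation}
Join $Q_R$ to $P(s_R)$ and $Q_L$ to $\bar P(s_L)$. We may end both paths on the brane, or connect their ends to each other. By (\ref{lemma}) and the concavity of the logarithm,
\begin{equation}\label{gap}
S\le\frac c3\max_{s>-1}\Big\{L_*+\log(1+s)+\min\big[\varphi_*-s,\ \arcsinh|\chi(s)|\big]\Big\}.
\end{equation}

The expression in braces is at most $F_*+\log(1+s)-s$. It is therefore below $F_*$ for $s\ne0$, and it tends to $-\infty$ at both ends of the range. At $s=0$ it is below $F_*$ when $N_*\cosh\tau<\sinh\varphi_*$. Thus
\begin{equation}
S<S_3\quad\text{for }\tau<\tau_2,\qquad N_*\cosh\tau_2=\sinh\varphi_* .
\end{equation}
The point $P_*$ does not depend on $\phi_0$. Comparing with (\ref{tP}), we find $\tau_2-\tau_P\to\Delta>0$ as $\phi_0\to\infty$. So for every $\kappa>1$ and all sufficiently large $\phi_0$,
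\begin{equation}\label{sharp}
\boxed{\,S<\min(S_1,S_3)\quad\text{on the nonempty interval }\tau_P\le\tau<\tau_2 .\,}
\end{equation}
By Section \ref{sec:ext}, no extremal surface has entropy below $\min(S_1,S_3)$. In this interval the maximin entropy is therefore not the entropy of any extremal surface. Together with (\ref{main}), this shows that the condition $\kappa\le1$ is sharp.

The deficit can be large. Take $\tau=\tau_P$, $\phi_0\to\infty$ and $\Delta\ge1$, and let $\beta=1/[\gamma(1/w_h-kw_*)]$. For $|s|\le\Delta$,
\begin{equation}
\arcsinh|\chi(s)|\le\varphi_*-\Delta+\log(1+\beta\Delta)+o(1).
\end{equation}
For $s\ge\Delta$ we use the other entry of the minimum in (\ref{gap}). The result is
\begin{equation}
S_3-S\ge\frac c3\big[\Delta-\log(1+\Delta)-\log(1+\beta\Delta)-o(1)\big].
\end{equation}
As $\gamma\to\infty$ at fixed geometry, $w_*\to w_h$. Then $\Delta\to\infty$ and $\beta\to0$, so the deficit is unbounded in units of $c$.

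\section{The AdS$_2$ eternal black hole}\label{sec:ads}

In the $\mathrm{AdS_2}$ version of the model \cite{Chang,JPP}, the brane metric and the dilaton are
\begin{equation}
ds^2=\ell_2^2H^2\,\frac{-dt^2+dp^2}{\sinh^2(Hp)},\qquad \varphi=\varphi_0+a\coth(Hp),\qquad p\ge\delta,
\end{equation}
with $\ell_2=\ell\sinh(H\delta)$, $a>0$ and $\varphi_0\ge0$. We take $\ell_2>1$, which corresponds to positive brane tension. The exact embedding is (\ref{km}) with
\begin{equation}
k=-1,\qquad m=\sqrt{\ell_2^2-1},\qquad w_E=\sqrt{m^2+C^2}-m .
\end{equation}
Now $u\equiv(w+m)/\ell_2$ equals $\coth(Hp)$ outside the horizon, so $\gamma=a/\ell_2$ and $\varphi_{\rm in}=\varphi_0+\gamma m>0$. The baths are given by (\ref{bath}) with $\sigma$ shifted so that $w=w_Ee^{\ell Hq/C}$, where $q$ is measured from the edge. The bulk is $\mathcal B=\{1/z-w\le2m\}\cap\{N^2\le\ell^2\}$. The entropy $S_1$ is unchanged, and $S_3=\frac c3\min_{w_h\le w\le w_E}(L+\varphi)$ with
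\begin{equation}
\cosh L=\frac12\Big[\frac{C^2w}{w_Q}+w_Q(2m+w)\Big]-\ell\sqrt{w(2m+w)-1}.
\end{equation}

To classify the extremal surfaces, use $n=(T/\ell_2z,\,x/\ell_2z,\,u)$, which has $n\cdot n=-1$ in signature $(-,+,-)$. The condition $z>0$ implies $u>-1$. Two brane points have $\cosh d=-m^2-\ell_2^2\,n\cdot n'$, and (\ref{chord}) becomes
\begin{equation}
ae=-\frac{\ell_2^2}{\sinh d}\,(n+n').
\end{equation}
This gives $u=u'<0$ and $\sinh^2(d/2)=\ell_2^2(u^2-1)<0$, which is impossible. So there is no extremal surface of type $S_2$. For a geodesic from $Q_R$, stationarity makes $n$ a combination of $e$ and $e_\tau$ with coefficients of the same sign. Since $u>-1$, the endpoint lies outside the right horizon at time $\tau$. Every extremal surface again has entropy at least $\min(S_1,S_3)$.

The proof of (\ref{lemma}) needs three checks.
\begin{itemize}
\item For a brane point of $\partial\Sigma$, achronality with the edge gives $\ell\xi\le m(w+w_E)+ww_E-1\le\ell^2$.
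\item The function $g=1/z-w$ is at most $2m$ throughout $\mathcal B$, so Step 1 holds at brane points. At the edge, which is now a corner, Step 1 holds for both walls and we take $V$ along the edge.
\item A brane point and a point of the right bath have $\cosh d=\frac C2(we^{-\sigma}+e^\sigma/z)-\ell\xi$. This increases strictly with $\sigma$ beyond the edge, where $e^{2\sigma}>wz$. So $d>0$, as Step 3 requires.
\end{itemize}

The rest of Sections \ref{sec:mm} and \ref{sec:beyond} applies as written. The null line $P(s)$ now runs to infinite Poincar\'e time, and it ends above every slice because $\tanh\tau<1$. We conclude that $S=\min(S_1,S_3)$ for all $t$ and all $\phi_0\ge0$ if and only if
\begin{equation}\label{adsbound}
\frac{6H\phi_r}{c}\le\ell_2\Big(\sqrt{\ell_2^2-1}+\sqrt{\ell_2^2-\ell^2/w_Q^2}\Big).
\end{equation}
The right hand side is less than $2\ell_2^2$. The threshold thus stays finite when the bath cut-off is removed at fixed brane tension.

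\section{Discussion}\label{sec:disc}

With exact distances, the $S_2$ saddle of the $\mathrm{dS_2}$ model is a subdominant spatial maximum of positive length, and it has no extremal counterpart in $\mathrm{AdS_2}$. For a cosmological horizon, extremization gives no Page curve, while maximin gives the closed form (\ref{page}). For a black hole horizon there are three phases and a triple point.

The geodesic between the two island endpoints, to which \cite{JPP} drew attention, does play a role. For $\kappa>1$ and large $\phi_0$, it is still cheaper at the Page time than the two dilaton terms it can replace, and this produces (\ref{sharp}). The usual proof that maximin agrees with extremization \cite{Wall,AEPU} needs the entropy functional to be monotone along light sheets. That step is unavailable here, because a cut of the HM light sheet gains two endpoints when it reaches the brane. Our results show exactly when the formula $\min(S_1,S_3)$ survives this.

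Two questions remain open. For $\kappa>1$ we have the bounds (\ref{lower}) and (\ref{gap}), but not the exact value of $S$ near and after the Page time. We have also taken (\ref{mm}) as a definition and have not derived it from a replica calculation. If maximin and extremization are required to agree near the Page time for all $\phi_0$, then $a\ge-a_*$ and (\ref{adsbound}) are necessary conditions on the JT coupling.

\end{document}
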